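\documentclass[preprint]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Top}{\mathrm{Top}}
\newcommand{\rank}{\mathrm{rank}}
\newcommand{\nec}{\succsim^{Nec}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{EFX Allocations Exist for Almost All Rankings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Whether indivisible goods can always be allocated so that the result is
envy-free up to any good (EFX) is open for five or more agents with additive
utilities. We prove that, for all numbers of agents and goods, counterexamples
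can only be rare. Fix arbitrary additive utilities for $n$ agents over $m$
goods, and rename the goods at random, independently for each agent. Then a
complete, exact EFX allocation exists with probability tending to $1$ as $m$
grows, uniformly in $n$ and in the utilities. Previous results needed either
values drawn from a distribution with density bounded above and below, or a
number of goods that is superquadratic in $n$ and divisible by $n$.
When $m\geq 3n$ or $m\leq 3n/2$ we prove more: almost every profile of rankings
admits an EFX allocation for \emph{all} utilities consistent with it, even
utilities chosen by an adversary who knows the rankings. The results hold for
all responsive utilities, and the allocations can be found in polynomial time.
Our main tool is an auction in which an agent pays for a contested good by
accepting a smaller bundle.
\end{abstract}

\maketitle

\section{Introduction}
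\label{sec:intro}
A guarantee of fair allocation has two parts: what is promised to the agents,
and what is assumed about them.

The promise of envy-freeness cannot always be kept when goods are indivisible.
Its most studied strong relaxation is \emph{envy-freeness up to any good (EFX)}
\cite{CKMPSW}: an agent may envy another, but the envy must vanish whenever one
good is removed from the envied bundle. Whether EFX allocations always exist
for additive utilities is a central open problem of fair division. For an
unbounded number of agents, positive answers have come from three kinds of
assumptions.

1. \textbf{Assumptions on the utilities.} EFX allocations exist, for example,
when there are at most three distinct additive utility functions \cite{types},
or when all utilities are lexicographic \cite{HSVX}.

2. \textbf{Assumptions on the rankings.} If all agents rank the goods in the
same order, then an EFX allocation exists whatever their additive utilities are
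\cite{PR}. An assumption of this kind can be checked from ordinal reports.
However, this one covers a negligible fraction of the ranking profiles.

3. \textbf{Probabilistic assumptions.} EFX allocations are likely to exist if
all values are drawn independently from one distribution whose density is
bounded above and below \cite{MS}. In the \emph{random renaming} model of
Benad\`e, Halpern, Psomas and Verma \cite{BHPV}, the utilities are arbitrary and
only the names of the goods are random. There, envy-free allocations are likely
to exist if the number of goods $m$ is a multiple of the number of agents $n$
and $m=\omega(n^2)$.

This paper concerns the second and third kinds. Our starting point is the
ordinal model of Segal-Halevi, Hassidim and Aziz \cite{SHA}. They ask which
profiles of rankings guarantee fairness for a whole class of utilities, and how
common such profiles are. For proportionality and utilities with diminishing
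differences, they answer the first question by a characterization and the
second by simulation. We study the second question for EFX, with no restriction
on the differences between values.

\subsection{Contribution}
We call a ranking profile \textbf{EFX-universal} if every utility profile
consistent with it admits an EFX allocation of all the goods. Our main result
(Theorem \ref{thm:main}) says the following, as $m\to\infty$ and uniformly in
$n$.

(a) If $m\geq 3n$ or $m\leq 3n/2$, then almost every ranking profile is
EFX-universal.

(b) For every relation between $m$ and $n$, and every fixed list of utility
functions, an EFX allocation exists after almost every renaming of the goods.

\noindent
The utilities may have ties, zeros and values of very different magnitudes.
They need not be additive, as long as they respect the rankings. The formal
statements are in Section \ref{sec:universal}.

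The main difficulty is the range $n\ll m\ll n^2$ and its linear end
$m=\Theta(n)$. There, many agents share a best good. Envy-free allocations may
not exist, and when $m\geq 2n$ no single allocation is EFX for all consistent
utilities, even under diminishing differences (Example \ref{exm:single}). Some
agents need a contested good to be alone in its bundle, while others need all
bundles to have nearly the same size.

We therefore determine the sizes first. Each agent bids for one good, the
\emph{head} of her bundle, and outbids a rival by agreeing to a smaller bundle.
The resulting sizes need not add up to $m$. We prove that one can pass between
the outcomes of two such auctions so that the total size changes by one at a
time and the inequalities needed for EFX hold throughout. This part is
deterministic and applies to every profile (Section \ref{sec:auction}).

Next, we fill the bundles by a perfect matching, with goods that their owners
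rank high and the other agents do not. For random rankings, one graph contains
the required matching for all the relevant heads and sizes simultaneously
(Sections \ref{sec:filling} and \ref{sec:many}).

Finally, we treat two extreme cases, in which picking sequences suffice
(Section \ref{sec:extreme}).

We do not settle the worst-case EFX problem. Also, for $3n/2<m<3n$ we prove only
(b), and not universality.

\subsection{Related Work}
For additive utilities, EFX allocations exist for three agents \cite{CGM} and,
by a recent preprint, for four \cite{four}. For any number of agents, EFX can be
attained by leaving fewer than $n$ goods unallocated \cite{CKMS}, and the best
known approximation factor for complete allocations is $1/\sqrt2$ \cite{sqrt2}.
For monotone utilities, EFX allocations exist when $m\leq n+4$ \cite{threshold},
but may fail to exist when $n\geq 3$ and $m\geq n+5$ \cite{counter}.

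Fairness for all utilities consistent with given rankings, known as
\emph{necessary} fairness, is studied in \cite{BEL,AGMW,SHA}. Those papers look
for one allocation that serves all the utilities. Universality lets the
allocation depend on them.

The probabilistic study of envy-free item allocation was initiated by Dickerson
et al.\ \cite{DGKPS}. The two closest works to ours are those of Manurangsi and
Suksompong \cite{MS} and of Benad\`e et al.\ \cite{BHPV}, described above. Our
result removes the density assumption from the EFX theorem of the former. It
also removes both conditions on $m$ from the theorem of the latter, at the
unavoidable cost of replacing envy-freeness by EFX. Manurangsi \cite{M26}
obtains envy-freeness after random renaming for arbitrary set functions, when
$n$ divides $m$ and $m=\omega(n^{360})$.

We use several known ideas. Our auction is deferred acceptance \cite{GS} with
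salaries \cite{CK}, where bundle size replaces the salary. The passage between
two outcomes extends envy-cycle elimination \cite{LMMS}. The search for
uncontested goods in Section \ref{sec:many} is essentially the envy-free house
allocation procedure of \cite{GSV}; its behavior on random rankings, with a
threshold at $m/n=e$, was determined in \cite{MS}. The analysis of round-robin
in Section \ref{sec:extreme} follows the approach of \cite{MS,BHPV}.

\section{Preliminaries}
\label{sec:model}
The agents are $\N=\{1,\ldots,n\}$, with $n\geq 2$, and $\M$ is a set of $m$
goods. An \emph{allocation} is a partition $(X_1,\ldots,X_n)$ of all of $\M$.

Agent $i$ has a strict ranking $\succ_i$ of the goods. We write $\rank_i(g)$ for
the position of $g$, where the best good has rank $1$, and $\Top_i(r)$ for the
set of her $r$ best goods. A \emph{random profile} consists of $n$ independent,
uniformly random rankings.

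For bundles $X,Y$, we write $X\nec_i Y$ if $|X|\geq|Y|$ and, for every
$k\leq|Y|$, agent $i$ ranks the $k$-th best good of $X$ weakly above the $k$-th
best good of $Y$. This is the stochastic dominance relation of \cite{AGMW,SHA}.

\begin{definition}
A utility function $u_i:2^{\M}\to\mathbb{R}$ is \emph{consistent} with $\succ_i$
(or \emph{responsive}) if $X\nec_i Y$ implies $u_i(X)\geq u_i(Y)$.
\end{definition}

Every nonnegative additive function is consistent with a ranking obtained by
sorting the goods by value. The same is true of budget-additive and unit-demand
functions.

A consistent function can be written as
$u_i(X)=w_i(\{\rank_i(g):g\in X\})$, where $w_i$ is defined on subsets of
$\{1,\ldots,m\}$ and is consistent with $1\succ\cdots\succ m$. We call $w_i$ a
\emph{rank utility}. Fixing $w_1,\ldots,w_n$ and then drawing a random profile
is the same as renaming the goods at random, independently for each agent.

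\begin{definition}
An allocation is \emph{EFX} if $u_i(X_i)\geq u_i(X_j\setminus\{g\})$ for all
$i,j\in\N$ and all $g\in X_j$.
\end{definition}

This is the strong version, in which $g$ may have value zero. All constants in
asymptotic notation are absolute. Algorithms receive the rankings, and may ask
an agent to compare two bundles.

\section{EFX-Universal Rankings}
\label{sec:universal}

\begin{definition}
A ranking profile is \emph{EFX-universal} if, for all utility functions
$u_1,\ldots,u_n$ consistent with it, there is an EFX allocation.
\end{definition}

\begin{theorem}
\label{thm:main}
There is a constant $C$ such that the following hold for all $n,m\geq 2$.
\begin{enumerate}[label=(\alph*)]
\item If $m\geq 3n$, a random profile is EFX-universal with probability at
least $1-Cm^{-1/11}$.
\item If $m\leq 3n/2$, a random profile is EFX-universal with probability at
least $1-C/\sqrt{\ln m}$.
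\item If $3n/2<m<3n$, then for all rank utilities $w_1,\ldots,w_n$, a random
profile admits an EFX allocation with probability at least $1-Cm^{-1/11}$.
\end{enumerate}
With the same probabilities, the allocations can be found in polynomial time.
\end{theorem}

The proof occupies Sections \ref{sec:auction}--\ref{sec:extreme}. By increasing
$C$, we may assume in all estimates that $m$ is large.

\begin{corollary}
\label{cor:exch}
Suppose the utilities are nonnegative and additive, the value vectors of
different agents are independent, and the distribution of each vector is
invariant under permutations of the goods. Then an EFX allocation exists with
probability $1-O(1/\sqrt{\ln m})$.
\end{corollary}
\begin{proof}
Sort each vector, breaking ties at random. Given the sorted values, the rankings
form a random profile, so Theorem \ref{thm:main} applies.
\end{proof}

In particular, each agent may draw her values independently from a distribution
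of her own, which may have atoms or heavy tails and may depend on $n$ and $m$.

In the definition of universality, the allocation has to be allowed to depend
on the utilities.

\begin{example}[Universality vs.\ necessary fairness]
\label{exm:single}
Suppose $m\geq 2n$ and two agents have the same best good $g$. Consider the
additive utilities with item values $2^{-\rank_i(x)}$, and those with item
values $2m-\rank_i(x)$. Both have diminishing differences in the sense of
\cite{SHA}: the gaps between consecutive values weakly decrease down the
ranking. No allocation is EFX for both.

Indeed, under the first utilities, some agent who does not own $g$ prefers it to
all other goods together. So $g$ must be alone in its bundle, and another bundle
has at least three goods. Under the second utilities, the owner of $g$ prefers
any two of those goods to $g$.

In a random profile, all best goods are distinct with probability at most
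$\exp(-n(n-1)/2m)$. So this example is the typical situation when
$2n\leq m=o(n^2)$. \qed
\end{example}

\section{An Auction for Bundle Sizes}
\label{sec:auction}
In this section the rankings are arbitrary, $m>n$, and $K\geq2$ is an integer.

An \emph{offer} is a pair $(g,s)$ with $g\in\M$ and $s\in\{1,\ldots,K\}$. It
stands for a bundle of size $s$ whose best good is $g$. Each agent $i$ has a
strict total order $>_i$ on offers, which is \emph{monotone}:
\[
g\succsim_i h \text{ and } s\geq t \quad\Longrightarrow\quad (g,s)\geq_i(h,t).
\]
By convention, $(g,0)$ is worse than every offer.

\begin{definition}
A \emph{plan} with \emph{cap} $\sigma\leq K$ gives each agent $i$ an offer
$(h_i,s_i)$, where the \emph{heads} $h_i$ are distinct and $s_i\leq\sigma$. Its
\emph{total} is $\sum_i s_i$. The \emph{limit} of a good $g$ is $p(g)=s_i$ if
$g=h_i$, and $p(g)=\sigma$ if $g$ is not a head. The plan is \emph{stable} if
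\[
(h_i,s_i)\ \geq_i\ (g,p(g)-1)\qquad\text{for all } i\in\N,\ g\in\M .
\]
\end{definition}

The limit of a good bounds the size of the bundle that will contain it.
Stability is thus the EFX condition for agents who see only the best good and
the size of a bundle. Algorithm \ref{alg:auction} produces stable plans.

\begin{algorithm}[h]
\caption{The size auction with cap $\sigma$}
\label{alg:auction}
\begin{algorithmic}
\STATE Put the agents in a queue, in the order $1,\ldots,n$.
\WHILE{the queue is not empty}
\STATE Remove the first agent. She proposes her best offer $(g,s)$ with
$s\leq\sigma$ that she has not proposed before.
\STATE If $g$ holds no proposal, it holds the new one.
\STATE Otherwise, of the two proposals, $g$ holds the one of smaller size,
breaking a tie in favor of the smaller agent index. It rejects the other, whose
proposer joins the end of the queue.
\ENDWHILE
\RETURN the plan $E_\sigma$ formed by the held proposals.
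\end{algorithmic}
\end{algorithm}

A good that has received a proposal holds one from then on. Since $m>n$, no
agent is rejected by all goods, so the algorithm is well defined. By
monotonicity, an agent proposes to $g$ only after $(h,\sigma)$ has been rejected
for every $h$ that she ranks above $g$. We write $T_\sigma$ for the total of
$E_\sigma$ and $p_\sigma$ for its limits. Note that $T_1=n$.

\begin{example}
Alice (agent 1) and Bob both rank $x$ first and $y$ second, and the cap is $3$.
If Bob cares mainly about size, then after losing $(x,3)$ he proposes $(y,3)$,
and both get size $3$. If both care mainly about the head, they undercut each
other until Alice holds $(x,1)$, and Bob ends with $(y,3)$. \qed
\end{example}

\begin{lemma}
\label{lem:auction}
The plan $E_\sigma$ is stable. Moreover, if $\sigma<K$, then:
\begin{enumerate}[label=(\roman*)]
\item every agent weakly prefers her offer in $E_{\sigma+1}$ to her offer in
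$E_\sigma$;
\item if $p_{\sigma+1}(g)\leq\sigma$, then $g$ is a head in $E_\sigma$ and
$p_\sigma(g)\leq p_{\sigma+1}(g)$.
\end{enumerate}
\end{lemma}
\begin{proof}
If an agent preferred $(g,p_\sigma(g)-1)$ to her final offer, she would have
proposed it. Then $g$ would end up holding a proposal of size less than
$p_\sigma(g)$, a contradiction. This proves stability.

We claim that every proposal of size at most $\sigma$ that is rejected with cap
$\sigma+1$ is also made and rejected with cap $\sigma$. Use induction on the
order of the rejections with cap $\sigma+1$. Suppose the proposal $(g,s)$ of
agent $i$ is rejected in favor of the proposal $(g,t)$ of agent $j$, where
$t\leq s\leq\sigma$. All offers that these agents prefer to their respective
proposals were rejected earlier. By induction, those of size at most $\sigma$
are rejected with cap $\sigma$ too. Hence both proposals are made with cap
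$\sigma$, and that of $i$ cannot be the one held at the end. This proves the
claim.

If (i) failed for an agent, her offer in $E_\sigma$ would be rejected with cap
$\sigma+1$, contradicting the claim. For (ii), the claim shows that the proposal
$(g,p_{\sigma+1}(g))$ held in $E_{\sigma+1}$ is also made with cap $\sigma$.
\end{proof}

The totals $T_\sigma$ may jump over $m$. The next theorem fills in the gaps.

\begin{theorem}
\label{thm:interp}
Suppose $T_\sigma\leq m\leq T_{\sigma+1}$. Then one can find in polynomial time
a stable plan with cap $\sigma+1$ and total exactly $m$, in which:
\begin{enumerate}[label=(\roman*)]
\item every agent weakly prefers her offer to her offer in $E_\sigma$;
\item every agent's head is a good to which she proposed in the auction with cap
$\sigma$ or in the auction with cap $\sigma+1$.
\end{enumerate}
\end{theorem}
\begin{proof}
Write $E'=E_{\sigma+1}$ and $p'=p_{\sigma+1}$. We maintain a stable plan with
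cap $\sigma+1$ that satisfies (i) and (ii), and whose limits satisfy $p\leq p'$.

Start with the offers of $E_\sigma$, and raise the cap to $\sigma+1$. This
changes only the limits of the non-heads. A non-head $g$ received no proposal,
so every agent prefers her offer to $(g,\sigma)$, and the plan is still stable.
Lemma \ref{lem:auction}(ii) gives $p\leq p'$.

Call a good \emph{open} if $p(g)<p'(g)$. An open good is a head, and its limit
is at most $\sigma$. The total of a plan with cap $\sigma+1$ equals
$\sum_g p(g)-(m-n)(\sigma+1)$. So, while the total is less than $m$, some good
is open. Call an agent \emph{settled} if she has her offer from $E'$. As long as
the total is less than $m$, we perform one of two steps.

\emph{Case 1: for some open good $g$, no agent strictly prefers $(g,p(g))$ to
her offer.} Increase the size of the owner of $g$ by one. All the invariants are
preserved, and the total increases by one.

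\emph{Case 2: otherwise.} We assign a \emph{claimant} to some of the goods.
\begin{itemize}
\item If $g$ is open, its claimant is an agent who strictly prefers $(g,p(g))$
to her offer. She is not settled, because $E'$ is stable and
$p(g)\leq p'(g)-1$.
\item If $g$ is not open, and in $E'$ it is the head of an agent who is not
settled, then that agent is its claimant.
\end{itemize}
A claimant is never the current owner of the good she claims. If the current
head of an unsettled agent has no claimant, then it is not open and is not a
head in $E'$, so its limit is $\sigma+1$.

If some head of $E'$ is not a current head, let $g_0$ be such a good. Otherwise
the two sets of heads are equal, and we let $g_0$ be any open good. In both
cases $g_0$ has a claimant. Whenever $g_t$ has a claimant, let $g_{t+1}$ be the
current head of that claimant. There are two possibilities.
\begin{itemize}
\item The sequence repeats a good. Give each good on the resulting cycle to its
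claimant.
\item The sequence reaches a good $g_k$ with no claimant. Then the two sets of
heads differ, so $g_0$ is not a current head. Give each of $g_0,\ldots,g_{k-1}$
to its claimant. The good $g_k$ stops being a head.
\end{itemize}
An agent who receives $g$ gets size $p(g)$. In the second possibility both $g_0$
and $g_k$ have limit $\sigma+1$. So in both we obtain a plan with the same
limits and the same total.

An agent who receives an open good strictly improves, so her stability
conditions and (i) still hold. Her new offer has size at most $\sigma$ and is
better than her offer in $E_\sigma$. Hence she proposed it with cap $\sigma$,
which gives (ii). An agent who receives a good that is not open becomes settled.
Her stability conditions hold because $E'$ is stable and $p\leq p'$. Property
(i) holds by Lemma \ref{lem:auction}(i), and (ii) is clear.

Settled agents are never moved. Every other change of an agent's offer either
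improves it or settles her. Hence there are at most $n(mK+1)$ steps, and the
total reaches exactly $m$.
\end{proof}

Since $T_1=n<m$, the theorem applies to some $\sigma<K$ whenever $T_K\geq m$.
This already gives a worst-case result.

\begin{corollary}
Suppose each agent has a consistent utility that depends only on the size of a
bundle and on her best good in it. Then an EFX allocation exists.
\end{corollary}
\begin{proof}
If $m\leq n$, give each agent at most one good. Otherwise take $K=m$. Let the
value of $(g,s)$ be the largest utility of a bundle with at most $s$ goods, none
of them ranked above $g$. Order the offers by value, then by size, then by rank.
This order is monotone. If a bundle has size $s$ and best good $g$, its utility
equals the value of $(g,s)$, because $g$ together with the next $s-1$ goods
dominates all the bundles in this maximum.

The last proposal of an auction is the first one made to its good, so it has
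size $\sigma$. Hence $T_m\geq m$, and there is a stable plan with total $m$.
Fill its bundles arbitrarily with the non-heads. Each agent's utility is at
least the value of her offer. Any nonempty set $X_j\setminus\{x\}$ has size at
most $p(g)-1$ for each of its goods $g$, so stability gives EFX.
\end{proof}

\section{From Plans to Allocations}
\label{sec:filling}
We now return to general consistent utilities. In this section and the next we
assume $m^{1/10}\leq n<2m/3$, and put
\[
L=\lceil\ln^2 m\rceil,\qquad K=\lceil 4m/n\rceil,\qquad R=KL .
\]
Thus $3\leq K\leq 5m/n$ and $KL^2=o(m)$.

Let $r_i^k$ be the good that agent $i$ ranks in position $kL$. Her
\emph{reference bundle} for the offer $(g,s)$ is
\[
B_i(g,s)=\{\text{the better of $g$ and $r_i^1$}\}\cup\{r_i^2,\ldots,r_i^s\}.
\]
We define $>_i$ by comparing $u_i(B_i(g,s))$, breaking ties in favor of the
larger size and then of the better good. This order is monotone, since $u_i$ is
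consistent. As an order on pairs (rank, size), it depends only on $w_i$.

We will fill the bundles so that each agent's own bundle is at least as good as
its reference bundle, while parts of other bundles are no better than theirs.

A \emph{slot} is a pair $(j,k)$ with $j\in\N$ and $2\leq k\leq K$. There are at
most $5m$ slots. The \emph{slot graph} $H$ joins $(j,k)$ to the $L$ goods of
$\Top_j(kL)\setminus\Top_j((k-1)L)$. A plan \emph{uses} the slots $(j,k)$ with
$k\leq s_j$. If its total is $m$, it uses $m-n$ slots, as many as there are
non-heads.

Whenever $i\neq j$ and $\Top_i(2L)\cap\Top_j(R)$ has at least two goods, we say
that $j$ \emph{avoids} all goods of this intersection. The \emph{pruned graph}
$H'$ is obtained from $H$ by deleting the edges between each agent's slots and
the goods she avoids.

\begin{definition}
A ranking profile is \emph{sparse} if:
\begin{enumerate}[label=(S\arabic*),leftmargin=*]
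\item $|\Top_i(kL)\cap\Top_j(R)|<k$ for all $i\neq j$ and $3\leq k\leq K$;
\item each agent avoids at most two goods, and each good is avoided by at most
two agents;
\item each good belongs to at most $L^2$ of the sets $\Top_i(L)$.
\end{enumerate}
\end{definition}

\begin{lemma}
\label{lem:realize}
Suppose the profile is sparse. Consider a stable plan with total $m$ in which
$h_i\in\Top_i(L)$ for all $i$. Suppose $H'$ has a perfect matching between the
used slots and the non-heads. Then giving each agent her head and the goods
matched to her slots is an EFX allocation.
\end{lemma}
\begin{proof}
All goods are allocated. The best good of $X_i$ for agent $i$ is $h_i$, and its
$k$-th best good has rank at most $kL$. Hence $X_i\nec_i B_i(h_i,s_i)$.

Let $j\neq i$. We have $X_j\subseteq\Top_j(R)$. So, for $2\leq k\leq K$, the
bundle $X_j$ has fewer than $k$ goods in $\Top_i(kL)$. For $k\geq3$ this follows
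from (S1). For $k=2$, either $\Top_i(2L)\cap\Top_j(R)$ has at most one good, or
$j$ avoids all its goods, in which case only $h_j$ can be among them.

Let $Y$ be $X_j$ with one good removed. If $Y$ is empty there is nothing to
prove. Otherwise let $g$ be the best good of $Y$ for agent $i$. By the previous
paragraph, $B_i(g,s_j-1)\nec_i Y$. The good $g$ is either $h_j$ or a non-head, so
$p(g)\geq s_j$. By stability,
\[
u_i(X_i)\geq u_i(B_i(h_i,s_i))\geq u_i(B_i(g,p(g)-1))
\geq u_i(B_i(g,s_j-1))\geq u_i(Y). \qedhere
\]
\end{proof}

\begin{lemma}
\label{lem:sparse}
A random profile is sparse with probability $1-O(L^8/n)$.
\end{lemma}
\begin{proof}
Put $\beta=eLR/m=O(L^2/n)$. For $i\neq j$,
\[
\Pr\big[\,|\Top_i(kL)\cap\Top_j(R)|\geq k\,\big]
\leq\binom{kL}{k}\Big(\frac Rm\Big)^k\leq\beta^k .
\]
By symmetry, this also holds given either one of the two rankings. Summing over
$i,j$ and $k\geq3$, (S1) fails with probability $O(n^2\beta^3)=O(L^6/n)$.

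Say that two agents \emph{clash} if one of them avoids goods because of the
other. Given the ranking of one agent, her clashes with the other agents are
independent events, each of probability at most $2\beta^2$. So some agent
clashes with two others with probability at most $n(2n\beta^2)^2=O(L^8/n)$.

A given pair clashes through an intersection containing a given good with
probability at most $2m(2L/m)^2(R/m)^2=O(L^4/(mn^2))$. Disjoint pairs are
independent. So some good is involved in the clashes of two disjoint pairs with
probability $m\cdot O(L^4/m)^2=O(L^8/m)$.

Suppose none of these events occurs. Then the clashing pairs are disjoint, and
each good is involved in at most one of them. By (S1) with $k=3$, each avoided
intersection has only two goods. This gives (S2).

Finally, (S3) fails with probability at most
$m\binom{n}{L^2}(L/m)^{L^2}\leq m(e/L)^{L^2}$.
\end{proof}

The plan depends on the utilities, so we need matchings for many plans at once.
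It is enough that all these plans share a constant fraction of their used slots
and of their non-heads.

\begin{lemma}
\label{lem:match}
Fix the first $L$ positions of all rankings so that (S3) holds. Fix a set $S_0$
of slots and a set $G_0$ of goods, each of size at least $m/12$. Complete the
rankings independently and uniformly. With probability $1-e^{-\Omega(L)}$ the
following holds: if the profile is sparse, then for \emph{all} sets of slots
$S\supseteq S_0$ and of goods $G\supseteq G_0$ with $|S|=|G|$, the graph $H'$ has
a perfect matching between $S$ and $G$.
\end{lemma}
\begin{proof}
Call a slot $(j,k)$ and a good $g$ \emph{compatible} if $g\notin\Top_j(L)$. Each
slot is incompatible with $L=o(m)$ goods. By (S3), each good is incompatible
with at most $KL^2=o(m)$ slots.

The neighbors in $H$ of $a$ slots of agent $j$ form a uniformly random subset of
$\M\setminus\Top_j(L)$ of size $aL$. They miss a set $B$ of goods with
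probability at most $\exp(-aL|B\setminus\Top_j(L)|/m)$. Hence, for a set $A$ of
slots and a set $B$ of goods that form $z$ compatible pairs,
\begin{equation}
\label{eq:empty}
\Pr[H\text{ has no edge between $A$ and $B$}]\leq\exp(-Lz/m).
\end{equation}
We claim that, with probability $1-e^{-\Omega(L)}$, the graph $H$ has the
following properties.
\begin{enumerate}[label=(\roman*)]
\item Every nonempty set $A$ of at most $m/48$ slots has more than $3|A|$
neighbors in $G_0$.
\item Every nonempty set $B$ of at most $m/48$ goods has more than $3|B|$
neighbors in $S_0$.
\item Every set of at least $m/240$ slots has an edge to every set of at least
$m/240$ goods.
\end{enumerate}
If (i) fails for a set $A$ of size $a$, we can delete $3a$ goods from $G_0$ so
that the rest, at least $m/48$ goods, have no edge to $A$. By \eqref{eq:empty},
this has probability at most
$\sum_{a\geq1}(5m)^{4a}e^{-\Omega(aL)}=e^{-\Omega(L)}$. The same bound applies to
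(ii). Property (iii) fails with probability at most $2^{6m}e^{-\Omega(Lm)}$.
This proves the claim.

Assume (i)--(iii) and sparseness. By (S2), pruning deletes at most two edges at
each vertex. If there is no perfect matching, Hall's theorem gives nonempty sets
$A\subseteq S$ and $B\subseteq G$, with no edge of $H'$ between them, such that
$|A|+|B|>|S|$.

If $|A|\leq m/48$, then by (i) the set $A$ has more than $|A|$ neighbors in $G$
even after pruning. They all lie in $G\setminus B$, which has fewer than $|A|$
goods, a contradiction. The case $|B|\leq m/48$ is symmetric. Otherwise, choose
$A'\subseteq A$ of size $\lceil m/240\rceil$, and remove from $B$ the at most
$2|A'|$ goods joined to $A'$ by deleted edges. At least $m/240$ goods remain,
and they have no edge of $H$ to $A'$. This contradicts (iii).
\end{proof}

\section{Existence of EFX Allocations for Many Agents}
\label{sec:many}
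It remains to show that the auctions stay near the top of the rankings, and that
many agents win their best good without a contest.

It is convenient to generate the rankings as follows. Each agent has an infinite
stack of cards, each showing an independent uniformly random good. Her ranking
is the order in which the goods first appear in her stack.

An \emph{exploration} draws cards one at a time. First, agents $1,\ldots,n$ draw
one card each. After that, it may stop, or select the next agent to draw, based
on the cards drawn so far. It must obey one rule: \emph{an agent draws again
only if the good on her latest card has been drawn at least twice}, counting the
draws of all agents.

The drawn goods $Z_1,Z_2,\ldots$ are independent and uniform. If the exploration
stops, we extend this sequence by independent uniform goods that belong to no
agent. Put $D=\lfloor 1.2\,m\rfloor$, and call a draw \emph{unique} if its good
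appears exactly once in $Z_1,\ldots,Z_D$.

\begin{lemma}
\label{lem:explore}
For every exploration, with probability $1-O(1/n)$:
\begin{enumerate}[label=(\roman*)]
\item between $m/4$ and $m/3$ goods are missing from $Z_1,\ldots,Z_D$;
\item at least $m/3$ of the first $D$ draws, and at least $n/4$ of the first $n$
draws, are unique;
\item no agent makes more than $L$ of the first $D$ draws.
\end{enumerate}
\end{lemma}
\begin{proof}
A good is missing with probability $(1-1/m)^D\to e^{-1.2}=0.301\ldots$. These
events are pairwise negatively correlated, so Chebyshev's inequality gives (i).

A given draw is unique with probability $\pi=(1-1/m)^{D-1}\to e^{-1.2}$. Two
given draws are both unique with probability
$(1-1/m)(1-2/m)^{D-2}\leq\pi^2/(1-1/m)$. So the number of unique draws among the
first $t\leq D$ has mean $\pi t$ and variance $O(t)$. Since $e^{-1.2}>1/4$ and
$1.2e^{-1.2}>1/3$, Chebyshev's inequality gives (ii).

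For (iii), fix an agent. Call a draw \emph{fresh} if its good has not been drawn
before, and a \emph{hit} if it repeats the good on this agent's latest card.
After each of her fresh draws, a hit must occur before she draws again. So, if
she makes more than $L$ of the first $D$ draws, then either fewer than $L/8$ of
her first $L$ draws are fresh, or the first $D$ draws include at least $L/8$
hits.

While at least $m/4$ goods are undrawn, each draw is fresh with conditional
probability at least $1/4$. By a Chernoff bound, the first alternative occurs
together with (i) with probability $e^{-\Omega(L)}$. Each draw is a hit with
conditional probability at most $1/m$. So the second alternative has probability
at most $1.2^\ell/\ell!=e^{-\Omega(L)}$, where $\ell=\lceil L/8\rceil$. A union
bound over the agents completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a) for $n\geq m^{1/10}$]
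We use an exploration that does not depend on the utilities: continue as long as
the rule allows some agent to draw. Assume the conclusions of Lemma
\ref{lem:explore}.

A good that has been drawn exactly once is on the latest card of some agent.
While the exploration continues, some agent's latest good has been repeated, so
fewer than $n\leq m/3$ goods have been drawn exactly once. By (ii), the
exploration stops within $D$ draws.

Let $P_i$ be the set of goods drawn by agent $i$, and let $d_i$ be her last one.
Then $P_i$ is an initial segment of her ranking, of length at most $L$. Its
worst good is $d_i$, and $d_i\notin P_j$ for $j\neq i$.

\emph{For all consistent utilities and all caps $\sigma$, each agent $i$ proposes
only to goods of $P_i$.} Otherwise, consider the first violation, by agent $i$.
Her proposal $(d_i,\sigma)$ was rejected earlier. So another agent $j$ had
proposed to $d_i\notin P_j$, which is an earlier violation.

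Call an agent \emph{isolated} if her first draw is unique. There are at least
$n/4$ isolated agents. Nobody else proposes to an isolated agent's best good, so
she gets it with size $\sigma$ in every $E_\sigma$. Hence $T_K\geq Kn/4\geq m$.
Theorem \ref{thm:interp} now gives a stable plan with total $m$ and some cap
$\sigma+1\leq K$, in which $h_i\in P_i$ for all $i$. By part (i) of that theorem,
every isolated agent has size at least $\sigma$. Also
$\sigma\geq\lceil m/n\rceil-1$, because the total is $m$.

Let $G_0$ be the set of goods that no agent drew. Let $S_0$ be the set of slots
$(j,k)$ with $j$ isolated and $2\leq k\leq\lceil m/n\rceil-1$. Then
\[
|G_0|\geq \frac m4,\qquad |S_0|\geq\frac n4\Big(\frac mn-2\Big)\geq\frac m{12}.
\]
These sets do not depend on the utilities. For all consistent utilities, the
plan uses every slot of $S_0$ and has no head in $G_0$.

Now reveal each ranking up to position $L$. The remaining positions are still
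independent and uniform, so Lemma \ref{lem:match} applies whenever (S3) holds.
If the profile is sparse and the conclusion of that lemma holds, then Lemma
\ref{lem:realize} gives an EFX allocation for all consistent utilities. The
total probability of failure is $O(L^8/n)=O(m^{-1/11})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(c)]
Here $K\leq12$. The rank utilities are fixed, so each agent's order on pairs
(rank, size) is fixed as well. For a given cap $\sigma\leq K$, we let the auction
itself explore the stacks. When an agent is about to propose to a rank that she
has not yet revealed, she draws until she finds a good that is new to her.

This obeys the rule of an exploration. Indeed, if $d$ is the last good she
revealed, then her proposal $(d,\sigma)$ has been rejected, so another agent has
drawn $d$. A card that repeats one of her own goods also allows another draw.

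Every drawn good receives a proposal and holds one from then on. So at most
$n<2m/3$ distinct goods are drawn. Under the conclusions of Lemma
\ref{lem:explore}, the auction therefore ends within $D$ draws, each agent $i$
proposes only to goods of $\Top_i(L)$, and $T_\sigma\geq\sigma n/4$. By a union
bound over the caps, with probability $1-O(1/n)$ the last two properties hold
for all $\sigma\leq K$. This event is determined by the first $L$ positions of
the rankings.

On this event $T_K\geq m$, and Theorem \ref{thm:interp} gives a stable plan with
total $m$ and $h_i\in\Top_i(L)$. In the proof of that theorem, an agent can
strictly prefer the offer of an open good only if she proposed it in the auction
with the smaller cap. So, if all arbitrary choices are made by the names of the
agents and goods, the plan too is determined by the first $L$ positions.

Condition on these positions. Let $S_0$ be the used slots and $G_0$ the
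non-heads; both have size $m-n>m/3$. Lemmas \ref{lem:sparse}, \ref{lem:match}
and \ref{lem:realize} give an EFX allocation with probability $1-O(m^{-1/11})$.
\end{proof}

In both proofs, the allocation is computed by running $K$ auctions, applying
Theorem \ref{thm:interp}, and finding one bipartite matching. This takes
polynomial time.

\begin{remark}
The proof of part (a) above uses only the first $R=O((m/n)\ln^2m)$ positions of
each ranking. So for $m^{1/10}\leq n\leq m/3$, with the same probability, the
profile stays EFX-universal when an adversary reorders all the lower positions.
\end{remark}

\section{Few Agents or Few Extra Goods}
\label{sec:extreme}
In the two remaining cases, one allocation is likely to be EFX for all
consistent utilities.

\subsection{Few agents}
When $n$ divides $m$, high-probability existence in this range is already known
from \cite{BHPV}. We give a proof that allows any remainder.

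\begin{proof}[Proof of Theorem \ref{thm:main}(a) for $n<m^{1/10}$]
Let the agents pick their best remaining goods in the cyclic order $1,\ldots,n$.
Each bundle has $q$ or $q+1$ goods, where $q=\lfloor m/n\rfloor$. It suffices to
show that, for all $i\neq j$ and $k\leq q$, agent $i$ prefers her $k$-th pick to
the $k$-th best good of $X_j$. Then $X_i\nec_i X_j\setminus\{g\}$ for all
$g\in X_j$.

For $i<j$ this always holds. For $j<i$ it fails only if $i$ prefers each of the
first $k$ picks of $j$ to her own $k$-th pick. Call this event $F_k$.

Fix the rankings of all agents except $i$, and generate the ranking of $i$ from
independent uniform scores in $[0,1]$. Let $a_t$ be the score of her $t$-th pick,
with $a_0=1$, and let $b_t$ be her score for the $t$-th pick of $j$. At her
$t$-th turn, $N_t\geq(q-t)n+1$ goods are available.

Given the history up to her $(t-1)$-th pick, the scores of the available goods
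are independent and uniform in $[0,a_{t-1}]$, and the picks before her next turn
are determined. Hence the ratios $\rho_t=a_t/a_{t-1}$ and $b_t/a_{t-1}$, for
$t\leq q$, are all independent. The former is the maximum of $N_t$ uniform
variables, and the latter is uniform. Therefore
\[
\Pr[F_k\mid a_1,\ldots,a_q]=\prod_{t=1}^k\Big(1-\frac{a_k}{a_{t-1}}\Big).
\]

For $k=1$ the expectation is $1/(N_1+1)=O(1/m)$. For $2\leq k\leq q/2$, the last
two factors give
\[
\Pr[F_k]\leq\E\big[((1-\rho_{k-1})+(1-\rho_k))^2\big]=O(N_k^{-2})=O(m^{-2}).
\]
For $k>q/2$ the product is at most $e^{-qa_q/2}$. This is at most $m^{-2}$ unless
$a_q<x$, where $x=4\ln m/q$. By Markov's inequality and $n\geq 2$,
\begin{align*}
\Pr[a_q<x]&\leq\sqrt x\;\E\big[a_q^{-1/2}\big]
=\sqrt x\prod_{t=1}^q\frac{N_t}{N_t-1/2}\\
&\leq2\sqrt x\prod_{\ell=1}^{q-1}\Big(1+\frac1{4\ell}\Big)
=O\big(q^{-1/4}\sqrt{\ln m}\big).
\end{align*}
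This last event does not depend on $j$. The total probability of failure is thus
$O(n^2/m+nq^{-1/4}\sqrt{\ln m})=O(m^{-1/8}\sqrt{\ln m})$.
\end{proof}

\subsection{Few extra goods}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
If $m\leq n$, give each agent at most one good. Otherwise put $c=m-n$, so that
$1\leq c\leq m/3$.

Let each agent in turn pick her best remaining good. In terms of the stacks of
Section \ref{sec:many}, she draws until she finds a good that nobody has drawn.
She prefers her pick to every good that she did not draw. Suppose that at least
$c$ goods are drawn exactly once. Give the $c$ undrawn goods to the owners of $c$
such goods, one each. Removing a good from one of these pairs leaves a good that
no other agent drew. So the allocation is EFX for all consistent utilities.

To estimate the probability, let the draws occur at the times of a Poisson
process of rate $m$, and continue them forever. The different goods then arrive
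as independent Poisson processes of rate $1$. The picking ends when exactly $c$
goods are undrawn. Put $t_{\pm}=\ln(m/c)\pm\eta$, where $\eta$ is chosen below.
Let $U_\pm$ be the number of goods undrawn at time $t_\pm$. Let $W$ be the number
of goods drawn once in $[0,t_-]$ and never in $(t_-,t_+]$. If
\begin{equation}
\label{eq:window}
U_->c,\qquad U_+\leq c,\qquad W\geq c,
\end{equation}
then the picking ends in $(t_-,t_+]$, with at least $c$ goods drawn exactly once.

The three variables are binomial, with means $ce^{\eta}$, $ce^{-\eta}$ and
$ct_-e^{-\eta}$. If such a mean $\mu$ lies strictly on the required side of $c$,
then by Chebyshev's inequality the corresponding condition in \eqref{eq:window}
fails with probability at most $\mu/(\mu-c)^2$.

\emph{Case 1: $c\geq\sqrt{\ln m}$.} Take $\eta=0.01$. Then
$t_-e^{-\eta}\geq(\ln3-0.01)e^{-0.01}>1.07$. Each of the three failure
probabilities is $O(1/c)$.

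\emph{Case 2: $c<\sqrt{\ln m}$.} Take $e^\eta=\sqrt{\ln m}$. The means of $U_-$
and $W$ are at least $\frac12c\sqrt{\ln m}$, and the mean of $U_+$ is
$c/\sqrt{\ln m}$. Each of the three failure probabilities is
$O(1/\sqrt{\ln m})$.
\end{proof}

\section{Conclusions and Future Work}
We proved that, whatever the agents' responsive utilities and whatever their
number, an EFX allocation of many goods exists for almost all ways of naming the
goods. With at least three goods per agent, all counterexamples to EFX, if there
are any, lie in a vanishing fraction of the ranking profiles. Two questions are
left open.
\begin{enumerate}[label=(\roman*)]
\item Is almost every profile EFX-universal when $3n/2<m<3n$? Our proof finds for
each agent a good that no other agent will ever bid for. Such goods form an
envy-free house allocation, which is unlikely to exist when $m/n$ is bounded
below $e$ by a constant \cite{MS}. So a different idea is needed, for example at
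$m=2n$.
\item Does the theorem extend to correlated rankings, such as the noisy market
values used in the simulations of \cite{SHA}? Theorem \ref{thm:interp} holds for
all profiles, so the difficulty lies in filling the bundles.
\end{enumerate}

\end{document}
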